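# Thick graphs are Sidorenko: a short proof without entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szegedy proved, using information theory, that thick graphs satisfy Sidorenko's inequality. We give a proof of under a page that uses only Fubini's theorem and the inequality $e^y\ge 1+y$. It covers non-symmetric kernels and hypergraphs at the same time. A second, independent proof uses only counting, with no probability or convexity. We also show that every weakly thick graph is thick, a point that Szegedy left open.

## 1. Introduction

A bipartite graph $H$ is *Sidorenko* if
$$t(H,G)\ge t(K_2,G)^{|E(H)|}$$
for every graph $G$. Here $t(H,G)$ is the proportion of maps $V(H)\to V(G)$ that are homomorphisms. Sidorenko [11] and Erdős–Simonovits conjectured that every bipartite graph has this property. A recent preprint [10] gives a counterexample.

**Previous results.** The inequality was proved for paths by Blakley and Roy [1], for trees and even cycles by Sidorenko [11], and for hypercubes by Hatami [6]. Conlon, Fox and Sudakov [3] proved it for bipartite graphs with a vertex complete to the other side. Li and Szegedy [9], motivated by the entropy method of Kopparty and Rossman [8], proved it for reflection trees. Kim, Lee and Lee [7] proved it for tree-arrangeable graphs and grids.

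The main theorem of Szegedy [12, Theorem 3] unifies these cases: *thick graphs are Sidorenko*. The later papers [4, 5] treat related classes defined by tree decompositions. To my knowledge, Szegedy's is the only previous proof for all thick graphs.

His proof builds a random homomorphism by conditionally independent couplings and then estimates its relative entropy. The estimate needs three facts:

- the Jensen bound for relative entropy in terms of the support, which gives nonnegativity and the link to $t(H,G)$;
- an inclusion–exclusion formula for the relative entropy of a coupling;
- supermodularity of relative entropy, deduced from Shannon's inequality.

The integral form of the theorem then requires a known reduction to finite graphs.

**What is new.**

1. The proof in Section 3 needs neither these three facts nor the reduction. We read the thickness condition as a *factorization of the integrand* in Sidorenko's inequality. After normalization, this gives the pointwise bound
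$$\text{integrand}\ \ge\ p+\sum_j\lambda_j\,(p-q_j),$$
where $p$ and the $q_j$ are explicit functions of integral $1$. Integrating proves the theorem.
2. Section 4 removes the couplings as well, at the cost of a tensor power. It counts the orbit of a single homomorphism, chosen by the pigeonhole principle.
3. Section 5 shows that thickness and weak thickness are equivalent. This settles the point raised in [12, Remark 6.1].

**What is borrowed.** The function $p$ is Szegedy's coupling, written as a formula. Calculating directly with such weight functions goes back at least to [9]. The inequality $e^y\ge1+y$ also underlies Shannon's inequality. The saving here comes from applying it pointwise, in one line, so that entropy need not be defined or studied. Like Szegedy's proof, both of ours follow the two parts of the definition of a thick graph: a recursive construction and a linear condition. Neither uses any result from [12].

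## 2. Definitions and statement

The definitions are those of [12, Sections 4–6 and 9], in lighter notation. Fix $k\ge2$. Graphs are the case $k=2$.

**Reflection complexes.** A reflection complex $M=(V,\mathcal E,\mathcal B)$ consists of a finite set $V$, a family $\mathcal E$ of subsets called *hyperedges*, and a family $\mathcal B$ of unordered *pairs* of subsets. It is built from the trivial complex
$$V=\{1,\dots,k\},\qquad \mathcal E=\{V\},\qquad \mathcal B=\varnothing$$
by finitely many reflections.

To reflect, choose $L\in\mathcal E$ and $X\subseteq L$. Add a new vertex $v'$ for each $v\in L\setminus X$, and put $v'=v$ for $v\in X$. For $A\subseteq L$, write $A'=\{v':v\in A\}$. Keep all old hyperedges and pairs, and add:

- **(a)** the copies $K'$ and $(A',B')$ of all hyperedges $K$ and pairs $(A,B)$ that lie inside $L$;
- **(b)** the hyperedge $A\cup B'$ and the pair $(A,B')$, for all $A,B\in\mathcal E$ with $X\subseteq A$ and $X\subseteq B\subseteq L$.

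In (b) we have $A\cap B'=X$.

The *frame* $H$ of $M$ has vertex set $V$, and its *edges* are the hyperedges of size $k$. By induction, every hyperedge is a nonempty union of edges, and every vertex lies in an edge. A set $A\cup B'$ of size $k$ in (b) must therefore equal $A$. So after a reflection, every edge is an old edge or a copy of one. We order each edge by starting from $(1,\dots,k)$ and letting copies inherit the order.

**Thickness.** Consider the real vector space with a basis vector $1_A$ for each $A\subseteq V$, and put
$$\Delta_{A,B}=1_{A\cup B}+1_{A\cap B}-1_A-1_B .$$
Let $Z$ be the linear span of $1_\varnothing$ and the $\Delta_{A,B}$ with $(A,B)\in\mathcal B$. Let $C$ be the convex cone generated by $Z$ and all the vectors $1_A$ and $\Delta_{A,B}$ with $A,B\subseteq V$. This is the cone called $W_B+Q_V$ in [12]. Put
$$s=\sum_{e\in E(H)}1_e-1_V,\qquad h=s-\sum_{v\in V}(\deg_H v-1)\,1_{\{v\}}.$$
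The complex and its frame are *thick* if $h\in C$, and *weakly thick* if $s\in C$.

All degrees are positive, so thick implies weakly thick. Under either hypothesis we can therefore write
$$s=z+\sum_j\lambda_ju_j,\tag{1}$$
where $z\in Z$, each $\lambda_j\ge0$, and each $u_j$ has the form $1_A$ or $\Delta_{A,B}$.

**Theorem.** *Let $H$ be thick or weakly thick. Let $\Omega$ be a probability space, and let $w:\Omega^k\to[0,\infty)$ be bounded and measurable. For an edge $e=(v_1,\dots,v_k)$, write $w_e=w(x_{v_1},\dots,x_{v_k})$. Then*
$$\int_{\Omega^V}\prod_{e\in E(H)}w_e\ \ge\ \Big(\int_{\Omega^k}w\Big)^{|E(H)|}.$$

For $k=2$ and $w$ the adjacency function of a graph $G$, this says that $t(H,G)\ge t(K_2,G)^{|E(H)|}$, which is [12, Theorem 3]. General $k$ gives the hypergraph version [12, Theorem 7]. The function $w$ need not be symmetric.

## 3. The proof

By replacing $w$ with $w+\varepsilon$ and letting $\varepsilon\to0$, we may assume that $w$ is bounded away from $0$. By scaling, we may assume that $\int w=1$.

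A *density on $A$* is a measurable function of the variables $(x_v)_{v\in A}$ that lies between two positive constants and has integral $1$. For a density $f$ on $A$ and a set $S\subseteq A$, let $f_S$ be the result of integrating out the variables outside $S$. In particular, $f_\varnothing=1$.

Suppose that $f$ and $g$ are densities on $A$ and $B$, that $X=A\cap B$, and that $f_X=g_X$. Then $F=fg/f_X$ satisfies
$$F_{S\cup T}=\frac{f_S\,g_T}{f_X}\qquad(X\subseteq S\subseteq A,\quad X\subseteq T\subseteq B),\tag{2}$$
because each variable being integrated out occurs in only one factor. In particular $F_A=f$ and $F_B=g$, so $F$ is a density.

**Step 1.** *There is a density $p$ on $V$ such that*
$$p_e=w_e\ \text{ for every edge } e,\qquad p_{A\cup B}\,p_{A\cap B}=p_A\,p_B\ \text{ for every }(A,B)\in\mathcal B.\tag{3}$$

For the trivial complex, take $p=w$. At a reflection, let $g$ be $p_L$ with each variable $x_v$ renamed $x_{v'}$, and replace $p$ by $pg/p_X$. The new density has marginals $p$ and $g$. Hence (3) holds for the old edges and pairs and for their copies. For a pair $(A,B')$ of type (b), it is (2) with $S=A$ and $T=B'$.

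**Step 2.** For a vector $c=\sum_Ac_A1_A$, write $p^c=\prod_Ap_A^{\,c_A}$, and put $r_j=p^{-u_j}$. Then
$$\int p\,r_j=1.\tag{4}$$
Indeed, if $u_j=1_A$, then integrating first over the variables outside $A$ leaves $\int p_A/p_A=1$. If $u_j=\Delta_{A,B}$, then integrating first over the variables outside $A\cup B$ leaves $\int p_Ap_B/p_{A\cap B}$, which is $1$ by (2).

By (3), we have $p^s=\big(\prod_e w_e\big)/p$ and $p^z=1$. So (1) factorizes the integrand. Using $r\le e^{r-1}$ and then $e^y\ge1+y$, we get
$$\prod_ew_e\ =\ p\prod_jr_j^{-\lambda_j}\ \ge\ p\,\exp\Big(\sum_j\lambda_j(1-r_j)\Big)\ \ge\ p+\sum_j\lambda_j\,(p-p\,r_j).\tag{5}$$
By (4), the right-hand side has integral $1$. This proves the theorem. $\blacksquare$

**Example.** For the path with edges $12,23,34$, the identity (1) is
$$s=-\Delta_{12,23}-\Delta_{123,34}+1_{\{2\}}+1_{\{3\}}.$$
Take $w$ symmetric and put $d_i=\int w(x_i,y)\,dy$. Then $p=w_{12}w_{23}w_{34}/(d_2d_3)$, and (5) is $p$ times the three-term AM–GM inequality
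$$d_2d_3\ \ge\ 3-\frac1{d_2}-\frac1{d_3}.$$
So the familiar trick of weighting this path by degrees extends to every thick graph, with (1) supplying the exponents.

## 4. A second proof, by counting

We now give an independent proof that $t(H,G)\ge t(K_2,G)^{|E(H)|}$ for a thick graph $H$ and a finite graph $G$.

The idea of replacing entropies by sizes of stabilizers in a symmetric group is due to Chan and Yeung [2]. Szegedy [13] reduced Sidorenko's inequality to edge- and vertex-transitive hosts, and the tensor power trick is standard (see [3]). The additional point here is that each reflection can be carried out by a single permutation, found by pigeonhole.

Let $G$ have $n$ vertices and $m>0$ ordered edges. The vertices of $G^N$ are the words of length $N$ over $V(G)$. Two words are adjacent if they are adjacent in every position. Thus $t(H,G^N)=t(H,G)^N$, and $S_N$ acts on $G^N$ by automorphisms, permuting the positions.

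The orbit of an $\ell$-tuple of words is determined by how many positions show each of the $n^\ell$ possible patterns. So for each $\ell\le2|V(H)|$, the number of orbits of $\ell$-tuples is at most
$$Q=(N+1)^{n^{2|V(H)|}}.$$

Given words $x=(x_v)_{v\in V}$, let $\Gamma_A\le S_N$ be the subgroup that fixes $x_v$ for every $v\in A$.

**Claim.** *There is a homomorphism $x:H\to G^N$ such that*
$$\frac{N!}{|\Gamma_e|}\ge \frac{m^N}{Q}\ \text{ for every edge }e,\qquad |\Gamma_A\Gamma_B|\ge\frac{|\Gamma_{A\cap B}|}{Q}\ \text{ for every }(A,B)\in\mathcal B.$$

*Proof.* For the trivial complex, take an ordered edge of $G^N$ whose orbit is largest.

Now suppose that $x$ is defined on the current vertex set $V$, and reflect $L$ in $X$. Sort the elements $\tau\in\Gamma_X$ into classes according to the orbit of the tuple $(x,\tau x)$. Some class has at least $|\Gamma_X|/Q$ elements. Choose $\sigma$ in this class and put
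$$x_{v'}=\sigma x_v\qquad(v\in L).$$
This is consistent on $X$. It defines a homomorphism because $\sigma$ is an automorphism. Since $\Gamma_{A'}=\sigma\Gamma_A\sigma^{-1}$ for $A\subseteq L$, the copied edges and pairs inherit their bounds.

If $\tau$ is in the class of $\sigma$, then $(x,\tau x)=\gamma(x,\sigma x)$ for some $\gamma\in S_N$. Here $\gamma$ fixes $x$, and $\gamma^{-1}\tau\sigma^{-1}$ fixes $\sigma x$. Hence
$$\tau\sigma^{-1}\in\Gamma_V\Gamma_{L'}\subseteq\Gamma_A\Gamma_{B'}$$
for every pair $(A,B')$ of type (b). This gives $|\Gamma_A\Gamma_{B'}|\ge|\Gamma_X|/Q$. $\square$

For this $x$, put $\rho_A=n^{N|A|}\,|\Gamma_A|/N!$. Then $1/\rho_A$ is the proportion of all $A$-tuples of words that lie in the orbit of $(x_v)_{v\in A}$. So $\rho_A\ge1$ and $\rho_\varnothing=1$. As before, write $\rho^c=\prod_A\rho_A^{\,c_A}$.

Since $\Gamma_{A\cup B}=\Gamma_A\cap\Gamma_B$, the product formula for subgroups gives
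$$\rho^{\Delta_{A,B}}=\frac{|\Gamma_{A\cup B}|\,|\Gamma_{A\cap B}|}{|\Gamma_A|\,|\Gamma_B|}=\frac{|\Gamma_{A\cap B}|}{|\Gamma_A\Gamma_B|}.$$
This ratio is always at least $1$, because $\Gamma_A\Gamma_B\subseteq\Gamma_{A\cap B}$. By the Claim, it is at most $Q$ when $(A,B)\in\mathcal B$. So (1) gives $\rho^s\ge Q^{-a}$ for a constant $a$ that depends only on $z$.

The orbit of $x$ consists of homomorphisms, so $1/\rho_V\le t(H,G)^N$. The Claim also gives $\rho_e\le Q\,t(K_2,G)^{-N}$. Therefore
$$Q^{-a}\ \le\ \rho^s\ =\ \frac{\prod_e\rho_e}{\rho_V}\ \le\ Q^{|E(H)|}\left(\frac{t(H,G)}{t(K_2,G)^{|E(H)|}}\right)^{N}.$$
Since $Q$ is a polynomial in $N$, taking $N$-th roots and letting $N\to\infty$ completes the proof. $\blacksquare$

## 5. Weakly thick implies thick

Szegedy remarks that he knows no graph that is weakly thick but not thick [12, Remark 6.1]. There is none, so the degree terms can be dropped from the definition.

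**Proposition.** *A reflection complex is thick if and only if it is weakly thick.*

*Proof.* One direction was noted in Section 2. For the other, define a linear map $\pi$ by
$$\pi(1_A)=1_A-\sum_{v\in A}1_{\{v\}}.$$
It fixes $1_\varnothing$ and every $\Delta_{A,B}$, and it sends $s$ to $h$. For $v\notin A$ we have
$$\pi(1_{A\cup\{v\}})=\pi(1_A)+\Delta_{A,\{v\}}-1_\varnothing,$$
so $\pi(1_A)\in C$ by induction on $|A|$. Hence $\pi(C)\subseteq C$, and $s\in C$ implies $h\in C$. $\blacksquare$

## References

1. G. R. Blakley and P. Roy, *A Hölder type inequality for symmetric matrices with nonnegative entries*, Proc. Amer. Math. Soc. 16 (1965), 1244–1245.
2. T. H. Chan and R. W. Yeung, *On a relation between information inequalities and group theory*, IEEE Trans. Inform. Theory 48 (2002), 1992–1995.
3. D. Conlon, J. Fox and B. Sudakov, *An approximate version of Sidorenko's conjecture*, Geom. Funct. Anal. 20 (2010), 1354–1366.
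4. D. Conlon, J. H. Kim, C. Lee and J. Lee, *Some advances on Sidorenko's conjecture*, arXiv:1510.06533, and *Sidorenko's conjecture for higher tree decompositions*, arXiv:1805.02238.
5. L. N. Coregliano and A. A. Razborov, *Biregularity in Sidorenko's conjecture*, arXiv:2108.06599.
6. H. Hatami, *Graph norms and Sidorenko's conjecture*, Israel J. Math. 175 (2010), 125–150.
7. J. H. Kim, C. Lee and J. Lee, *Two approaches to Sidorenko's conjecture*, arXiv:1310.4383.
8. S. Kopparty and B. Rossman, *The homomorphism domination exponent*, European J. Combin. 32 (2011), 1097–1114.
9. J. L. X. Li and B. Szegedy, *On the logarithmic calculus and Sidorenko's conjecture*, arXiv:1107.1153.
10. OpenAI, *A counterexample to Sidorenko's conjecture*, preprint, September 2026, github.com/openai/math.
11. A. Sidorenko, *A correlation inequality for bipartite graphs*, Graphs Combin. 9 (1993), 201–204.
12. B. Szegedy, *An information theoretic approach to Sidorenko's conjecture*, arXiv:1406.6738.
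13. B. Szegedy, *Sparse graph limits, entropy maximization and transitive graphs*, arXiv:1504.00858.
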